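# Strong laws and a central limit theorem for persistent Betti numbers from dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Čech and Vietoris–Rips filtrations built on stationary ergodic time series and random fields in the critical regime. We prove a strong law of large numbers for the persistent Betti numbers $\beta_q^{r,s}$, $r<s$, under a single condition: the law of an observation given the remote past is asymptotically absolutely continuous. No Markov property, mixing rate or regularity of a density is needed, and delay embeddings and repeated observations are allowed. For time series with bounded conditional densities and summable dependence coefficients we also prove a central limit theorem. Its variance is the i.i.d. variance plus an explicit series of covariances.

&nbsp;

Persistent homology records the components, loops and cavities that appear and vanish as a point cloud is thickened (Edelsbrunner et al., 2002). This article concerns the persistent Betti numbers of $n$ random points of $\mathbb R^p$ in the critical regime, where the cloud is magnified by $n^{1/p}$.

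Much is known for Poisson and i.i.d. input. Yogeshwaran et al. (2017) and Hiraoka et al. (2018) prove laws of large numbers and central limit theorems. Goel et al. (2019) obtain the strong law for i.i.d. samples whose density lies in every $L^j$, $j<\infty$. Asymptotic normality is developed further by Trinh (2019), Krebs and Polonik (2025) and Tada (2026).

For dependent observations, the most general result we know is that of Krebs (2021). He considers a stationary Markov chain of order $m$ in $[0,1]^p$ such that $(X_1,\dots,X_{m+1})$ has a continuous, strictly positive density. He shows that it obeys the same strong law as an i.i.d. sample from its marginal density $\kappa$. He also treats piecewise constant densities and certain random fields under quantitative coupling assumptions. In related work, de Bernardini et al. (2018) compare the points visited by a Markov chain with an i.i.d. sample, assuming Hölder transition densities that are uniformly close to equilibrium. Thomas (2024) studies a different object, the sublevel set persistence of a stationary sequence.

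This paper makes two contributions. First, we show that
$$
n^{-1}\beta_q^{r,s}\big(n^{1/p}\{X_1,\dots,X_n\}\big)\longrightarrow\int b_q^{r,s}(\kappa^\circ(x))\,dx\qquad\text{a.s. and in }L^1
$$
for $r<s$ and every stationary ergodic process whose conditional law given the remote past is asymptotically absolutely continuous. Here $b_q^{r,s}(\lambda)$ is the limit for a Poisson process of intensity $\lambda$. The function $\kappa^\circ$ is the density of those observations that do not repeat an earlier one, so $\kappa^\circ=\kappa$ if there are no ties. With a bounded conditional density, $r=s$ is allowed too. The same holds for random fields. These statements contain the convergence theorems of Krebs (2021) for Euclidean data. For $r<s$ they also remove the integrability assumption of Goel et al. (2019) for i.i.d. samples in $\mathbb R^p$.

Second, we prove a central limit theorem for a class of time series that includes the Markov chains above. The limiting variance is
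$$
\sigma^2=\sigma^2_{\rm iid}+2\sum_{t\ge1}\operatorname{Cov}\big(\alpha(\kappa(X_0)),\alpha(\kappa(X_t))\big),
$$
where $\alpha(\lambda)$ is the mean effect of adding one point to a Poisson process of intensity $\lambda$. We know of no earlier central limit theorem for these Betti numbers under serial dependence.

Section 1 fixes the notation. Section 2 states the results for time series and Section 3 the result for random fields. The proofs are in Section 4, and the Appendix contains a supplement on stabilization.

## 1. Notation

We write $\#A$ for cardinality, $|A|$ or $\mathrm{Leb}(A)$ for Lebesgue measure, and $|\cdot|_\infty$ for the maximum norm. $B(x,r)$ is the closed Euclidean ball and $B_L=B(0,L)$. Cubes are half-open and parallel to the axes. Constants $C$ may change from line to line and never depend on the sample size.

A point cloud is a finite subset of $\mathbb R^p$, so repeated observations count once. Throughout, $K(\mathbb X,r)$ is either the Čech or the Vietoris–Rips complex,
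$$
\Big\{\sigma\subseteq\mathbb X:\bigcap_{x\in\sigma}B(x,r)\ne\emptyset\Big\}\qquad\text{or}\qquad\{\sigma\subseteq\mathbb X:\operatorname{diam}\sigma\le r\}.
$$
Its simplices have diameter at most $2r$. The least $r$ at which a simplex is present is its filtration time.

For $q\in\mathbb N_0$ and $0\le r\le s<\infty$, the *persistent Betti number* $\beta=\beta^{r,s}=\beta_q^{r,s}$ of $\mathbb X$ is the rank of the map $H_q(K(\mathbb X,r))\to H_q(K(\mathbb X,s))$, with coefficients in $\mathbb F_2$. For a functional $H$ of point clouds, the add-one cost is $D_xH(\mathbb X)=H(\mathbb X\cup\{x\})-H(\mathbb X)$.

$\mathcal P(w)$ denotes a Poisson process with intensity function $w$. For constant $\lambda\ge0$, the limit
$$
b(\lambda)=b_q^{r,s}(\lambda)=\lim_{L\to\infty}L^{-p}\,\mathbb E\,\beta_q^{r,s}\big(\mathcal P(\lambda)\cap[0,L)^p\big)
$$
exists (Hiraoka et al., 2018, Theorem 1.11). Put $\hat b_q(r,s)=b_q^{r,s}(1)$. If $X_0$ has density $\kappa$, scaling gives $\int b(\kappa(x))\,dx=\mathbb E\,\hat b_q(\kappa(X_0)^{1/p}(r,s))$. This is the form of the limit in Krebs (2021).

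## 2. Persistent Betti numbers of time series

### 2.1. Assumptions on the process

Let $X=(X_t:t\in\mathbb Z)$ be a stationary ergodic process in $\mathbb R^p$, and let $\mathbb X_n=\{X_1,\dots,X_n\}$. For $k\in\mathbb N_0$ put $V_k=(X_t:t<-k)$. Let $\varsigma_k$ be the mass of the singular part of the law $\mathcal L(V_k,X_0)$ with respect to $\mathcal L(V_k)\otimes\mathrm{Leb}$. Thus $\varsigma_k=0$ means that $X_0$ has a conditional density given $V_k$. Our basic assumption is
$$
\inf_k\varsigma_k=0.\tag{C1}
$$
For $r=s$ we use a stronger one:
$$
\text{for some }k\text{ and }f^*<\infty,\ X_0\text{ has a conditional density given }V_k\text{ that is at most }f^*.\tag{C2}
$$
Under (C1), $X_0$ has a density $\kappa$. We define the event $J^\circ$ and the function $\kappa^\circ\le\kappa$ by
$$
J^\circ=\{X_0\ne X_t\text{ for all }t<0\},\qquad\mathbb P(\{X_0\in A\}\cap J^\circ)=\int_A\kappa^\circ(x)\,dx .
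$$

**Example 2.1.** Condition (C1) holds in each of the following cases.

(a) *A conditional density given the whole past exists.* This covers ergodic Markov chains of any order that have a transition density. It also covers convergent linear processes $\varepsilon_t+\sum_{j\ge1}A_j\varepsilon_{t-j}$ whose i.i.d. innovations have a density, including those with long memory.

(b) *$X$ is absolutely regular and $X_0$ has a density.* Indeed, $\varsigma_k$ is then at most the total variation distance between $\mathcal L(V_k,X_0)$ and $\mathcal L(V_k)\otimes\mathcal L(X_0)$. An example is an aperiodic Harris recurrent Metropolis–Hastings chain with a proposal density. Here $\kappa^\circ(x)=a(x)\kappa(x)$, where $a(x)$ is the probability of leaving $x$.

(c) *Delay embeddings.* Let $Z$ be a real process as in (a), and let $X_t=(Z_t,Z_{t-\tau_1},\dots,Z_{t-\tau_{p-1}})$ with $0<\tau_1<\dots<\tau_{p-1}$. Then $\varsigma_0=1$, so the density assumptions of Krebs (2021) fail. However, $\varsigma_k=0$ for $k=\tau_{p-1}$, and $\kappa^\circ=\kappa$.

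### 2.2. The strong law

**Theorem 2.2.** *Let $q\in\mathbb N_0$. Assume (C1) and $0\le r<s$, or (C2) and $0\le r\le s$. Then*
$$
n^{-1}\beta_q^{r,s}(n^{1/p}\mathbb X_n)\longrightarrow\int b_q^{r,s}(\kappa^\circ(x))\,dx<\infty\qquad\text{a.s. and in }L^1 .
$$

Krebs (2021) measures dependence by Marton couplings whose mixing matrices have uniformly bounded spectral norm. Call the bound $\gamma$. By Paulin (2015), every function $\varphi$ that changes by at most $c$ when one argument is changed then satisfies
$$
\mathbb P\big(|\varphi(X_1,\dots,X_n)-\mathbb E\varphi(X_1,\dots,X_n)|\ge z\big)\le2\exp\big(-2z^2/(nc^2\gamma^2)\big).\tag{2.1}
$$

**Corollary 2.3.** *Assume (C1).*

*(i) Let $\mathrm{Dgm}_n$ be the $q$th persistence diagram of $n^{1/p}\mathbb X_n$, viewed as a counting measure on $\{(x,y):0\le x<y\le\infty\}$. Almost surely, $n^{-1}\mathrm{Dgm}_n$ converges vaguely to a Radon measure that depends on $X$ only through $\kappa^\circ$.*

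*(ii) Suppose also that (2.1) holds for all $n$. For $r<s$ and $\varepsilon>0$ there are $c,C>0$ such that*
$$
\mathbb P\Big(\Big|n^{-1}\beta_q^{r,s}(n^{1/p}\mathbb X_n)-\int b_q^{r,s}(\kappa^\circ)\Big|>\varepsilon\Big)\le Ce^{-cn}\qquad\text{for all }n.
$$

For deviations of this size, the inequality of Krebs (2021) gives $\exp(-cn^{1/(2q+3)})$. That inequality also covers $r=s$ and functional data, which (ii) does not.

**Example 2.4 (Limits of Theorem 2.2).** (a) *Ergodicity and a marginal density do not suffice.* Let $X_t=X_0+t\sqrt2\bmod1$ with $X_0$ uniform on $[0,1)$. The distance from $j\sqrt2$ to $\mathbb Z$ exceeds $1/(4j)$. Hence $\beta_0^{r,s}(n\mathbb X_n)=n$ for $0<s\le1/8$, whereas $b_0^{r,s}(1)\le e^{-s}$. Arlotto and Steele (2016) exhibit a related failure for the travelling salesman problem.

(b) *For $r=s$, (C1) does not suffice, even for i.i.d. data.* By Edelsbrunner and Pach (2024), there are $c>0$ and, for all large $j$, sets $S_j\subset\mathbb R^3$ of at most $4^j$ points whose Čech complexes satisfy $\beta_1^{1,1}(S_j)\ge c\,16^j$. After a slight contraction, the complex of $S_j$ is constant for radii near 1. For small $\delta_j$, every cloud within Hausdorff distance $\delta_j$ of $S_j$ then has the same Betti number, because its complex arises by duplicating vertices.

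Let $\kappa$ be a mixture, with weights proportional to $j^{-2}$, of the uniform densities on well separated translates of $2^{-j}(S_j+B_{\delta_j})$. By the Borel–Cantelli lemma, the first $8^j$ observations hit every ball of the $j$th group for all large $j$. So $n^{-1}\beta_1^{1,1}(n^{1/3}\mathbb X_n)\ge c\,2^j$ for $n=8^j$ and $j$ large.

### 2.3. The central limit theorem

Let $f^{(k)}$ be the conditional density of $X_0$ given $V_k$. We now assume that
$$
f^{(0)}\text{ exists},\quad f^{(0)}\le f^*,\quad\sum_{k\ge0}\chi_k<\infty,\qquad\text{where }\chi_k^2=\mathbb E\int_{\{\kappa>0\}}\frac{(f^{(k)}-\kappa)^2}{\kappa}\,dx.\tag{C3}
$$
If $f^{(0)}\le f^*$ and $\kappa$ is bounded away from zero on $\{\kappa>0\}$, then $\chi_k^2\le C\,\mathbb E\|f^{(k)}-\kappa\|_1$. The Markov chains of Krebs (2021) have these two properties and are uniformly geometrically ergodic. They therefore satisfy (C3).

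The next notion is the strong stabilization of Penrose and Yukich (2001).

**Definition 2.5.** A locally finite set $\mathbb X$ is *$L$-stable* if $D_0\beta((\mathbb X\cap B_L)\cup\mathbb A)$ takes the same value for all finite $\mathbb A\subset\mathbb R^p\setminus B_L$. Let $\mathcal E$ be the set of $\lambda>0$ for which $\mathbb P(\mathcal P(\lambda)\text{ is }L\text{-stable})$ does not tend to 1 as $L\to\infty$.

The stabilization theorem of Krebs and Polonik (2025, Section 3) states that $\mathcal E=\emptyset$ for all $q\le p-1$ and $r\le s$. Independently of that theorem, the Appendix shows that $\mathcal E$ is at most countable for every $q$.

The limit $\mathfrak D(\lambda)=\lim_{L\to\infty}D_0\beta(\mathcal P(\lambda)\cap B_L)$ exists a.s. (Hiraoka et al., 2018; see also the Appendix). For $\theta\in(0,1)$, write $\mathcal P(\lambda)=\mathcal P'\cup\mathcal P''$ with independent Poisson processes of intensities $\theta\lambda$ and $(1-\theta)\lambda$. Put
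$$
\alpha(\lambda)=\mathbb E\,\mathfrak D(\lambda),\qquad v_\theta(\lambda)=\operatorname{Var}\big(\mathbb E[\mathfrak D(\lambda)\mid\mathcal P']\big),\qquad\tau^2=\int_0^1\mathbb E\,v_\theta(\kappa(X_0))\,d\theta .
$$

**Theorem 2.6.** *Let $q\in\mathbb N_0$ and $0\le r\le s$. Assume (C3) and $\mathbb P(\kappa(X_0)\in\mathcal E)=0$. Then*
$$
n^{-1/2}\big(\beta_q^{r,s}(n^{1/p}\mathbb X_n)-\mathbb E\,\beta_q^{r,s}(n^{1/p}\mathbb X_n)\big)\Rightarrow\mathcal N(0,\sigma^2),
$$
*where*
$$
\sigma^2=\tau^2+\sum_{t\in\mathbb Z}\operatorname{Cov}\big(\alpha(\kappa(X_0)),\alpha(\kappa(X_t))\big)\ge\tau^2 .
$$
*The expectation differs by $o(\sqrt n)$ from the one for an i.i.d. sample with density $\kappa$. If $r>0$ and $q\le p-1$, then $\tau^2>0$.*

By the theorem of Krebs and Polonik, the hypothesis on $\mathcal E$ always holds for $q\le p-1$. Our proofs do not use their theorem. The Appendix alone gives the hypothesis whenever $\kappa(X_0)$ has no atoms. For arbitrary $\kappa$, it gives the hypothesis at $(cr,cs)$ for all but countably many $c>0$, since this change of parameters replaces $\mathcal E$ by $c^{-p}\mathcal E$.

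For i.i.d. data the variance is $\sigma^2_{\rm iid}=\tau^2+\operatorname{Var}\alpha(\kappa(X_0))$, which gives the formula in the introduction. In particular, if the marginal law is uniform, dependence does not change the limiting variance. A variance of the same form appears for the number of close pairs in an $m$-dependent sequence (Källberg et al., 2014).

## 3. Extension to random fields

Let $X=(X_u:u\in\mathbb Z^d)$ be a stationary ergodic field in $\mathbb R^p$, and let $\prec$ be any translation invariant total order on $\mathbb Z^d$. Put
$$
V_k=(X_u:u\prec0,\ |u|_\infty>k),\qquad J^\circ=\{X_0\ne X_u\text{ for all }u\prec0\},
$$
and define $\varsigma_k$, (C1), (C2) and $\kappa^\circ$ as before. For $N\in\mathbb N^d$ let $\Lambda_N=\prod_i\{1,\dots,N_i\}$, $n=\#\Lambda_N$ and $\mathbb X_N=\{X_u:u\in\Lambda_N\}$. We write $N\to\infty$ if $\min_iN_i\to\infty$.

**Theorem 3.1.** *Let $q\in\mathbb N_0$. Assume (C1) and $0\le r<s$, or (C2) and $0\le r\le s$. Then, as $N\to\infty$,*
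$$
n^{-1}\beta_q^{r,s}(n^{1/p}\mathbb X_N)\longrightarrow\int b_q^{r,s}(\kappa^\circ(x))\,dx<\infty\qquad\text{a.s. and in }L^1 .
$$

The order used by Krebs (2021) compares partial sums of coordinates and extends to a translation invariant order. His fields satisfy (C2) with $k=0$. They are ergodic, because (2.1) makes spatial averages of local functions concentrate. So Theorem 3.1 contains both of his theorems on fields. It needs no Markov structure and no decay rate, and the sides of $\Lambda_N$ need not be comparable. We do not prove a central limit theorem for fields.

## 4. Technical results

Theorem 2.2 is the case $d=1$ of Theorem 3.1, so Sections 4.1 and 4.2 use the notation of Section 3. Since $\sum_{N\in\mathbb N^d}n^{-2}<\infty$, events of probability $O(n^{-2})$ a.s. occur for only finitely many $N$.

We use the ergodic theorem in the following form. If $(\zeta_u)$ is a stationary ergodic field in a separable Banach space and $\mathbb E\|\zeta_0\|^2<\infty$, then $n^{-1}\sum_{u\in\Lambda_N}\zeta_u\to\mathbb E\zeta_0$ a.s. and in $L^1$. For real fields this is the Dunford–Zygmund theorem (Krengel, 1985, Section 6.1). The general case follows by approximating $\zeta_0$ with finitely valued functions of $\zeta_0$.

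### 4.1. Auxiliary results

**Lemma 4.1** (Hiraoka et al., 2018, Lemma 2.11). *If $\mathbb Y\subseteq\mathbb X$, then $|\beta(\mathbb X)-\beta(\mathbb Y)|$ is at most the number of $q$- and $(q+1)$-simplices in $K(\mathbb X,s)\setminus K(\mathbb Y,s)$. If $r\le r'\le s'$ and $s\le s'$, then $|\beta^{r',s'}(\mathbb X)-\beta^{r,s}(\mathbb X)|$ is at most the number of $q$- and $(q+1)$-simplices with filtration time in $(r,r']\cup(s,s']$.*

In particular,
$$
|D_x\beta(\mathbb X)|\le\big(1+\#(\mathbb X\cap B(x,2s))\big)^{q+1}.\tag{4.1}
$$

Call a measurable functional $H$ *tame* if $H(\emptyset)=0$, if $H$ is invariant under translations by $\mathbb Z^p$, and if there is $c<\infty$ such that

- $|D_xH(\mathbb X)|\le c$ for all $x$ and $\mathbb X$;
- $H(\mathbb X\cup\mathbb Y)=H(\mathbb X)+H(\mathbb Y)$ whenever $\operatorname{dist}(\mathbb X,\mathbb Y)>c$.

If disjoint cubes $A_i$ cover $\mathbb X$, deleting the points near their boundaries shows that
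$$
\Big|H(\mathbb X)-\sum_iH(\mathbb X\cap A_i)\Big|\le2c\,\#\Big\{x\in\mathbb X:\operatorname{dist}\Big(x,\bigcup_i\partial A_i\Big)\le c\Big\}.\tag{4.2}
$$

**Lemma 4.2.** *Let $H$ be tame. Its* limit function *$h(\lambda)=\lim_LL^{-p}\,\mathbb EH(\mathcal P(\lambda)\cap[0,L)^p)$ exists, is $c$-Lipschitz and vanishes at 0. For integrable $w\ge0$,*
$$
n^{-1}\mathbb EH(n^{1/p}\mathcal P(nw))\to\int h(w(x))\,dx,
$$
*and the fourth central moment of $H(n^{1/p}\mathcal P(nw))$ is $O(n^2)$.*

*Proof.* Let $Q$ be any cube of side $M$, and cut it along the grid $L\mathbb Z^p$, where $L\in\mathbb N$. By (4.2),
$$
\big|M^{-p}\,\mathbb EH(\mathcal P(\lambda)\cap Q)-L^{-p}\,\mathbb EH(\mathcal P(\lambda)\cap[0,L)^p)\big|\le C\lambda(1/L+L/M).
$$
So the limit exists and does not depend on the position of the cubes. By (4.2) again, the second claim holds if $w$ is a step function on finitely many disjoint cubes. The natural coupling gives $|\mathbb EH(\mathcal P(w))-\mathbb EH(\mathcal P(w'))|\le c\|w-w'\|_1$. This yields the Lipschitz property and extends the second claim to all integrable $w$.

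Finally, write $\mathcal P(nw)$ as a union of $n$ independent copies $\mathcal P_i$ of $\mathcal P(w)$ and reveal them in turn. The $i$th martingale difference is at most $c(\#\mathcal P_i+\|w\|_1)$ in absolute value. Burkholder's inequality gives the moment bound. ∎

We approximate $\beta$ by tame functionals through a reduction to a grid. Edelsbrunner et al. (2024) use such a reduction to show that $\beta^{r,s}$ grows at most linearly when $r<s$. Let $T_m\mathbb X$ consist of the lexicographically smallest point of $\mathbb X$ in each occupied cell of the grid $m^{-1}\mathbb Z^p$. Put $\delta_m=2\sqrt p/m$ and
$$
H_m^-=\beta^{r,s+\delta_m}\circ T_m,\quad H_m^0=\beta^{r,s}\circ T_m,\quad H_m^+=\beta^{r+\delta_m,s}\circ T_m,\quad H_m^*(\mathbb X)=\#(\mathbb X\setminus T_m\mathbb X).
$$
We use $H_m^+$ only when $r+\delta_m\le s$.

**Lemma 4.3.** *These functionals are tame, and $H_m^-\le\beta\le H_m^+$. Their limit functions satisfy:*

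*(i) $h_m^-$, $h_m^0$ and $h_m^+$ converge pointwise to $b$;*

*(ii) $h_m^0(\lambda)\le C\lambda^{q+1}$ and $h_m^*(\lambda)\le\lambda^2m^{-p}$;*

*(iii) if $r<s$, then $h_m^\pm(\lambda)\le C\lambda$ for all large $m$.*

*The constants do not depend on $m$ or $\lambda$.*

*Proof.* Adding a point to $\mathbb X$ changes $T_m\mathbb X$ by at most one deletion and one insertion. For fixed $m$, the set $T_m\mathbb X$ has a bounded number of points in any ball of radius $2s$. With (4.1), this gives tameness.

Let $\pi$ send each point of $\mathbb X$ to the retained point of its cell. If $\sigma\in K(\mathbb X,a)$, then $\sigma\cup\pi\sigma\in K(\mathbb X,a+\delta_m)$. Consider the compositions
$$
K(T_m\mathbb X,r)\subseteq K(\mathbb X,r)\subseteq K(\mathbb X,s)\xrightarrow{\pi}K(T_m\mathbb X,s+\delta_m),
$$
$$
K(\mathbb X,r)\xrightarrow{\pi}K(T_m\mathbb X,r+\delta_m)\subseteq K(T_m\mathbb X,s)\subseteq K(\mathbb X,s).
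$$
The first is the inclusion, and the second is contiguous to the inclusion. Taking ranks in homology gives $H_m^-\le\beta\le H_m^+$.

(i) By Lemma 4.1, each of the three functionals differs from $\beta$ by at most the number of $q$- and $(q+1)$-simplices of two kinds. The first kind has filtration time in $(r,r+\delta_m]\cup(s,s+\delta_m]$. The second kind lies in $K(\mathbb X,s)$ and has a vertex that shares its cell with another point. For $\mathcal P(\lambda)$, the Mecke formula and dominated convergence show that both mean numbers per unit volume tend to 0.

(ii) Count $q$-simplices, and pairs of points in a common cell, respectively.

(iii) Fix $j$ with $r+2\delta_j\le s$. For $m\ge j$, the upper bound proved above gives
$$
H_m^\pm(\mathbb X)\le\beta^{r+\delta_j,s}(T_m\mathbb X)\le\beta^{r+2\delta_j,s}(T_jT_m\mathbb X)\le C\,\#\mathbb X.\qquad∎
$$

The next lemma is a form of the soft local time coupling of Popov and Teixeira (2015). We include a direct proof. The symbol $*$ stands for a discarded observation.

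**Lemma 4.4.** *Let $W_1,\dots,W_n$ take values in $\mathbb R^p\cup\{*\}$ and be adapted to $(\mathcal F_t)_{t=0}^n$. Suppose that $\mathbb P(W_t\in A\mid\mathcal F_{t-1})=\int_Af_t$ for Borel sets $A\subseteq\mathbb R^p$. Let $\xi_1,\dots,\xi_n$ be i.i.d. standard exponential variables independent of $\mathcal F_n$. Put $G_t=\sum_{j\le t}\xi_jf_j$ and $\mathbb W=\{W_1,\dots,W_n\}\setminus\{*\}$.*

*Let $w\ge0$ be integrable and deterministic. Given $\mathcal F_n$ and the $\xi_t$, let $\mathbb C$ be a Poisson process with intensity $(w-G_n)_+$. Then*
$$
\mathcal P=\{W_t:W_t\ne*,\ G_t(W_t)\le w(W_t)\}\cup\mathbb C
$$
*is a Poisson process with intensity $w$, and a.s.*
$$
\#(\mathbb W\triangle\mathcal P)=\#\mathbb W-\#\mathcal P+2\#\mathbb C.\tag{4.3}
$$

*Proof.* All points involved are a.s. distinct, which gives (4.3). Fix a measurable $\varphi:\mathbb R^p\to[0,1]$. Put $I_t=\varphi(W_t)$ if $W_t$ is included in $\mathcal P$, and $I_t=0$ otherwise. The function
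$$
A_t(z)=\int\varphi\,\big[(G_{t-1}+zf_t)\wedge w-G_{t-1}\wedge w\big]\,dx,\qquad z\ge0,
$$
is bounded and absolutely continuous, with $A_t'(z)=\int\varphi f_t\,\mathbf 1\{G_{t-1}+zf_t\le w\}\,dx$. Therefore
$$
\mathbb E\big[(1-I_t)e^{A_t(\xi_t)}\mid\mathcal F_{t-1},\xi_1,\dots,\xi_{t-1}\big]=\int_0^\infty(1-A_t'(z))\,e^{A_t(z)-z}\,dz=1 .
$$
Moreover, $\sum_tA_t(\xi_t)=\int\varphi\,(G_n\wedge w)=\int\varphi w-\int\varphi\,(w-G_n)_+$. It follows that
$$
\mathbb E\prod_{x\in\mathcal P}(1-\varphi(x))=\mathbb E\Big[e^{-\int\varphi(w-G_n)_+}\prod_t(1-I_t)\Big]=e^{-\int\varphi w}.
$$
This is the generating functional of $\mathcal P(w)$. ∎

**Lemma 4.5.** *Assume (C2). For each cell $Q$ of the grid $\mathbb Z^p$, let $\nu_Q=\#\{u\in\Lambda_N:n^{1/p}X_u\in Q\}$. For $j\in\mathbb N$ put $\Sigma_j=\sum_Q\nu_Q^j$. There are constants $C_j$ such that $\mathbb E\Sigma_j\le C_jn$ and $\limsup_Nn^{-1}\Sigma_j\le C_j$ a.s.*

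*Proof.* Let $k$ be as in (C2). It suffices to treat each of the $(k+1)^d$ residue classes of sites modulo $k+1$ separately. Reveal the observations of one class in the order $\prec$. Each has a conditional density at most $f^*$ given the earlier ones.

Let $S_j=\sum_Q\binom{\nu_Q}{j}$, so that $S_1\le n$. For $j\ge2$, let $\zeta_t$ be the increment of $S_j$ caused by the $t$th observation. Its conditional mean is at most $f^*/n$ times the current value of $S_{j-1}$. Hence $S_j\le f^*S_{j-1}+M_j$, where $M_j$ is the sum of the conditionally centred increments. By induction, $\mathbb ES_j\le Cn$. Since $\Sigma_j$ is a fixed linear combination of $S_1,\dots,S_j$, the first claim follows.

Next, $\sum_t\zeta_t^4\le\Sigma_{4j-3}$. Burkholder's inequality gives $\mathbb EM_j^4\le Cn\sum_t\mathbb E\zeta_t^4\le Cn^2$. So $\mathbb P(M_j>n)=O(n^{-2})$, and the second claim follows by induction. ∎

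### 4.2. Technical details on the strong laws

Lemma 4.4 needs a density given the immediate past, which (C1) does not provide. We recover such a density by observing the process only when it visits a small cube.

**Proposition 4.6.** *Assume (C1) and let $H$ be tame. Then $n^{-1}H(n^{1/p}\mathbb X_N)\to\int h(\kappa^\circ)$ a.s. and in $L^1$.*

*Proof.* The variables are bounded by $c$, so almost sure convergence suffices.

*Step 1: one cube.* Fix a cube $A$. Put $X_u^A=X_u$ if $X_u\in A$, and $X_u^A=*$ otherwise. Let $V_u^A=(X^A_{u+v})_{v\prec0}$. Restrict the law of $(V_0^A,X_0)$ to $\{X_0\in A\}$ and take its Lebesgue decomposition with respect to $\mathcal L(V_0^A)\otimes\mathrm{Leb}$. Let $f^A$ be the density of the absolutely continuous part, and let $S^A$ be a null set carrying the singular part. Define
$$
W_u^A=\begin{cases}X_u&\text{if }X_u\in A\text{ and }(V_u^A,X_u)\notin S^A,\\ *&\text{otherwise,}\end{cases}\qquad\kappa^A=\mathbb Ef^A(V_0^A,\cdot).
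$$
Let $\mathbb W_N^A=\{W_u^A:u\in\Lambda_N\}\setminus\{*\}$.

The variable $W_u^A$ is a function of $(X_v^A)_{v\preceq u}$. Given $V_u^A$, its law on $\mathbb R^p$ has density $f^A(V_u^A,\cdot)$. List $\Lambda_N$ as $u_1\prec\dots\prec u_n$. Lemma 4.4 then applies with $\mathcal F_{t-1}=\sigma(V^A_{u_t})$, $\mathcal F_n=\sigma(X)$ and $w=n\kappa^A$. We use one i.i.d. exponential field $(\xi_u)$, independent of $X$, for all $N$. Call the resulting objects $G_N$, $\mathbb C_N$ and $\mathcal P_N$.

The field $(X_u,\xi_u)$ is ergodic. The ergodic theorem, in $L^1(\mathbb R^p)$ and in $\mathbb R$, gives
$$
\|G_N-n\kappa^A\|_1=o(n),\qquad\#\mathbb W_N^A=n\|\kappa^A\|_1+o(n)\qquad\text{a.s.}
$$
Poisson tail bounds and the Borel–Cantelli lemma now give $\#\mathbb C_N=o(n)$ and $\#\mathcal P_N=n\|\kappa^A\|_1+o(n)$ a.s. By (4.3), $\#(\mathbb W_N^A\triangle\mathcal P_N)=o(n)$. Tameness and Lemma 4.2 yield
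$$
n^{-1}H(n^{1/p}\mathbb W_N^A)\to\int h(\kappa^A)\qquad\text{a.s.}\tag{4.4}
$$

*Step 2: the observations that are kept.* Given $V_0^A$, the law of $W_0^A$ has no atoms in $\mathbb R^p$. Also, $V_0^A$ determines all earlier observations that lie in $A$. Hence $\{W_0^A\ne*\}\subseteq J^\circ$ a.s.

For the other direction, fix $k$. There is an event $R$ with $\mathbb P(R^c)=\varsigma_k$ on which the law of $(V_k,X_0)$ is absolutely continuous with respect to $\mathcal L(V_k)\otimes\mathrm{Leb}$. Put $E^A=\{X_u\notin A\text{ for all }u\prec0\text{ with }|u|_\infty\le k\}$. We claim that
$$
R\cap E^A\cap\{X_0\in A\}\subseteq\{W_0^A\ne*\}\qquad\text{a.s.}\tag{4.5}
$$
On $E^A$ we have $V_0^A=\Phi(V_k)$, where $\Phi$ replaces entries outside $A$ by $*$ and puts $*$ in the missing places. Let $\varpi(V_k)=\mathbb P(E^A\mid V_k)$, and write $S^A(v)$ for the section of $S^A$ at $v$. Then
$$
\mathbb E\big[\varpi(V_k)\,|S^A(\Phi(V_k))|\big]=\mathbb E\big[\mathbf 1_{E^A}\,|S^A(V_0^A)|\big]=0 .
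$$
So the set $\{(v,x):\varpi(v)>0,\ (\Phi(v),x)\in S^A\}$ is null for $\mathcal L(V_k)\otimes\mathrm{Leb}$. On $R$, the pair $(V_k,X_0)$ a.s. avoids it. Since $\varpi(V_k)>0$ a.s. on $E^A$, this proves (4.5).

*Step 3: many cubes.* For $L\in\mathbb N$, partition $[-L,L)^p$ into cubes $A_i$ of side $1/L$. Put $J=\bigcup_i\{W_0^{A_i}\ne*\}$ and $\eta=\mathbb P(J^\circ\setminus J)$. By Step 2,
$$
\Big\|\kappa^\circ-\sum_i\kappa^{A_i}\Big\|_1=\eta\le\varsigma_k+\mathbb P\big(X_0\notin[-L,L)^p\big)+\sum_{|u|_\infty\le k}\mathbb P\big(0<|X_0-X_u|_\infty\le1/L\big).
$$
Choosing first $k$ and then $L$ makes $\eta$ arbitrarily small.

Let $\mathbb W_N=\bigcup_i\mathbb W_N^{A_i}\subseteq\mathbb X_N$. Then $n^{-1}\#\mathbb W_N\to\mathbb P(J)$ a.s. We bound $\#\mathbb X_N$ by the Kesten–Spitzer–Whitman argument for the range of a random walk. Count each value at its first occurrence $u$ in $\Lambda_N$. For fixed $j$, either $u$ is within distance $j$ of $\Lambda_N^c$, or $X_u\ne X_{u+v}$ for all $v\prec0$ with $|v|_\infty\le j$. Applying the ergodic theorem and letting $j\to\infty$ gives $\limsup n^{-1}\#\mathbb X_N\le\mathbb P(J^\circ)$. Thus $\limsup n^{-1}\#(\mathbb X_N\setminus\mathbb W_N)\le\eta$ a.s.

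Since $X_0$ has a density, the ergodic theorem shows that only $o(n)$ observations lie within $cn^{-1/p}$ of $\bigcup_i\partial A_i$. By (4.2) and (4.4), $n^{-1}H(n^{1/p}\mathbb W_N)\to\int h(\sum_i\kappa^{A_i})$ a.s. Altogether,
$$
\limsup_N\Big|n^{-1}H(n^{1/p}\mathbb X_N)-\int h(\kappa^\circ)\Big|\le2c\eta\qquad\text{a.s.}\qquad∎
$$

*Proof of Theorems 2.2 and 3.1.* Write $\mathbb X=n^{1/p}\mathbb X_N$. First let $r<s$. Then $n^{-1}\beta(\mathbb X)$ lies between $n^{-1}H_m^-(\mathbb X)$ and $n^{-1}H_m^+(\mathbb X)$. By Proposition 4.6, these converge a.s. and in $L^1$ to $\int h_m^\pm(\kappa^\circ)$. By Lemma 4.3 and dominated convergence, both integrals tend to $\int b(\kappa^\circ)<\infty$ as $m\to\infty$.

Now assume (C2), so that $\kappa^\circ\le f^*$. Lemma 4.1 and the Cauchy–Schwarz inequality give
$$
|\beta(\mathbb X)-H_m^0(\mathbb X)|\le\sum_{x\in\mathbb X\setminus T_m\mathbb X}\big(\#(\mathbb X\cap B(x,2s))\big)^{q+1}\le C\,H_m^*(\mathbb X)^{1/2}\,\Sigma_{2q+3}^{1/2},
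$$
with $C$ independent of $m$. By Proposition 4.6, $n^{-1}H_m^*(\mathbb X)\to\int h_m^*(\kappa^\circ)\le f^*m^{-p}$. By Lemma 4.5, the right-hand side divided by $n$ is therefore asymptotically at most $Cm^{-p/2}$, both a.s. and in mean. Finally, $n^{-1}H_m^0(\mathbb X)\to\int h_m^0(\kappa^\circ)$, and this tends to $\int b(\kappa^\circ)<\infty$ by Lemma 4.3(i) and (ii). ∎

*Proof of Corollary 2.3.* (i) We have $\mathrm{Dgm}_n([0,r]\times(s,\infty])=\beta^{r,s}(n^{1/p}\mathbb X_n)$. Almost surely, Theorem 2.2 holds for all rational $r<s$ at once. By inclusion and exclusion, $n^{-1}\mathrm{Dgm}_n$ converges on all rectangles $(r_1,r_2]\times(s_1,s_2]$ and $[0,r_2]\times(s_1,s_2]$ with rational endpoints, $r_2<s_1$, and $s_2=\infty$ allowed. A continuous function of compact support is a uniform limit of step functions on such rectangles, all supported in one finite union of them. Its integrals therefore converge, and the Riesz representation theorem provides the limit measure.

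(ii) Choose $m$ such that both $\int h_m^\pm(\kappa^\circ)$ are within $\varepsilon/3$ of $\int b(\kappa^\circ)$. For large $n$, the means of $n^{-1}H_m^\pm(n^{1/p}\mathbb X_n)$ are within $2\varepsilon/3$ of it. Tame functionals have bounded differences, so (2.1) applies to $H_m^\pm$. The claim follows from $H_m^-\le\beta\le H_m^+$. ∎

### 4.3. Technical details on the central limit theorem

Assume the hypotheses of Theorem 2.6. Let $\mathcal F_t=\sigma(X_j:j\le t)$, and let $f_t$ be the conditional density of $X_t$ given $\mathcal F_{t-1}$. It vanishes a.e. on $\{\kappa=0\}$. Put $\mu(dx)=\kappa(x)\,dx$. From now on, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\mathbb H=L^2(\mu)$. By (4.1) and $\kappa\le f^*$, the functions $g=\alpha\circ\kappa$ and $\bar v_\theta=v_\theta\circ\kappa$ are uniformly bounded.

Let $Y_1,\dots,Y_n$ be i.i.d. with law $\mu$ and independent of $X$. Write $\mathbb Y_n$ for their cloud and $\mathbb E_Y$ for integration over them. Put $F(\mathbb X)=\beta(n^{1/p}\mathbb X)$, $B_L^n(x)=B(x,Ln^{-1/p})$ and
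$$
\mathbb S_t=\{X_1,\dots,X_{t-1},Y_{t+1},\dots,Y_n\},\qquad\Delta_t(x)=D_xF(\mathbb S_t),\qquad\Delta_t^L(x)=D_xF(\mathbb S_t\cap B_L^n(x)).
$$
The random functions $\psi_t=\mathbb E_Y\Delta_t$ and $\phi_t=\psi_t-g$ are $\mathcal F_{t-1}$-measurable.

By (4.1), the add-one cost at $x$ of any subset of $\mathbb X_n\cup\mathbb Y_n$ is bounded in absolute value by
$$
\Theta(x)=\big(1+\#((\mathbb X_n\cup\mathbb Y_n)\cap B_{2s}^n(x))\big)^{q+1}.
$$
Each term of the sequence $X_1,\dots,X_n,Y_1,\dots,Y_n$ has a conditional density at most $f^*$ given its predecessors. So $j$ given terms lie in $B^n_{2s}(x)$ with probability at most $(C/n)^j$. The same bound holds for the probability that $j+1$ given terms lie within $4sn^{-1/p}$ of the first of them. Summing over the choices of terms bounds the factorial moments of the counts. Hence
$$
\text{each moment of }\ \Theta(x),\ \ \Theta(X_t),\ \ \Theta(Y_t)\ \text{ and }\ \Xi=\max_{t\le n}\|\phi_t\|\ \text{ is bounded uniformly in }n,t,x.\tag{4.6}
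$$
For $\Xi$ we used $\Xi\le\|\mathbb E_Y\Theta\|+\|g\|$.

**Lemma 4.7.** *Fix $\theta\in(0,1)$, put $t=\lceil\theta n\rceil$ and let $n\to\infty$.*

*(i) For $Z=X_t$ and for $Z=Y_t$, $\ \lim_L\limsup_n\mathbb E\big(\Delta_t(Z)-\Delta_t^L(Z)\big)^2=0$.*

*(ii) For each $e\in\mathbb H$, both $\langle\phi_t,e\rangle$ and $\langle\phi_t^2-\bar v_\theta,e\rangle$ tend to 0 in $L^2$.*

*(iii) Let $e_1,e_2,\dots$ be identically distributed random elements of $\mathbb H$, possibly dependent on $X$, with $\mathbb E\|e_1\|^2<\infty$. Then $\langle\phi_t,e_t\rangle$ and $\langle\phi_t^2-\bar v_\theta,e_t\rangle$ tend to 0 in $L^1$.*

*Proof.* Apply Lemma 4.4 to $X_1,\dots,X_{t-1}$ with $w=\theta n\kappa$. By (4.3) and the ergodic theorem,
$$
\mathbb E\,\#\big(\mathbb X_{t-1}\triangle\mathcal P(\theta n\kappa)\big)\le1+2\,\mathbb E\|G_{t-1}-\theta n\kappa\|_1=o(n).
$$
Independently, couple $\{Y_{t+1},\dots,Y_n\}$ with $\mathcal P((1-\theta)n\kappa)$ in the same way. Fix $L$. Since $\mu(B_L^n(y))\le f^*|B_L|/n$ for all $y$, the $\mathbb P\otimes\mu$-measure of the event that $B_L^n(x)$ contains a discrepancy tends to 0.

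Call $n^{1/p}(\mathbb X-x)\cap B_L$ the window of $\mathbb X$ at $x$. At a Lebesgue point $x$ of $\kappa$, the window of $\mathcal P(\theta n\kappa)$ converges in total variation to $\mathcal P(\theta\kappa(x))\cap B_L$. Its windows at two distinct points are eventually independent. We conclude:

$(\star)$ Consider the four windows of $\mathbb X_{t-1}$ and $\{Y_{t+1},\dots,Y_n\}$ at $x$ and $y$. Their total variation distance from independent Poisson processes on $B_L$ with intensities $\theta\kappa(x)$, $\theta\kappa(y)$, $(1-\theta)\kappa(x)$, $(1-\theta)\kappa(y)$ tends to 0 in $L^1(\mu\otimes\mu)$.

In particular,
$$
\limsup_n\,(\mathbb P\otimes\mu)(\Delta_t\ne\Delta_t^L)\le\int\mathbb P\big(\mathcal P(\kappa(x))\text{ is not }L\text{-stable}\big)\,\mu(dx).
$$
This tends to 0 as $L\to\infty$, by the hypothesis on $\mathcal E$. With (4.6) we obtain
$$
\lim_L\limsup_n\|\Delta_t-\Delta_t^L\|_{L^4(\mathbb P\otimes\mu)}=0.\tag{4.7}
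$$

(i) For $Z=Y_t$, this follows at once from (4.7). For $Z=X_t$, the expectation equals $\mathbb E\langle(\Delta_t-\Delta_t^L)^2,f_t/\kappa\rangle$. Use the Cauchy–Schwarz inequality, (4.7) and $\mathbb E\|f_t/\kappa\|^2=1+\chi_0^2$.

(ii) Write $[z]_L$ for $z$ truncated to $[-L,L]$. By (4.6), (4.7) remains true with $[\Delta_t^L]_L$ in place of $\Delta_t^L$. Put $\psi_t^L=\mathbb E_Y[\Delta_t^L]_L$. For $j=1,2$, let $m_j^L(x)$ be the $j$th moment of $\mathbb E\big[[D_0\beta(\mathcal P(\kappa(x))\cap B_L)]_L\mid\mathcal P'\big]$, with $\mathcal P'$ as in Section 2.3. By $(\star)$,
$$
\mathbb E\big[(\psi_t^L(x)^j-m_j^L(x))(\psi_t^L(y)^j-m_j^L(y))\big]\to0
$$
boundedly and in $\mu\otimes\mu$-measure. Hence $\mathbb E\langle(\psi_t^L)^j-m_j^L,e\rangle^2\to0$.

As $L\to\infty$, we have $m_1^L\to g$ and $m_2^L\to g^2+\bar v_\theta$ boundedly. By (4.6) and (4.7), both $\langle\psi_t-g,e\rangle$ and $\langle\psi_t^2-g^2-\bar v_\theta,e\rangle$ therefore tend to 0 in $L^2$. It remains to note that $\phi_t^2=\psi_t^2-g^2-2g\phi_t$.

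(iii) Choose a measurable $\Pi:\mathbb H\to\mathbb H$ with finite range such that $\mathbb E\|e_1-\Pi e_1\|^2$ is small. Part (ii), applied to each element of the range, handles $\Pi e_t$. The remainder is small by the Cauchy–Schwarz inequality, because $\mathbb E\|\phi_t\|^2$ and $\mathbb E\|\phi_t^2\|^2$ are bounded. ∎

We pass from this lemma to averages over $t$ by writing $n^{-1}\sum_{t\le n}z_t=\int_0^1z_{\lceil\theta n\rceil}\,d\theta$ and using dominated convergence.

*Proof of Theorem 2.6.* We replace the $Y_t$ by the $X_t$ one at a time and apply the martingale decomposition of Gordin (1969) to the conditional densities. The main point is Step 2.

*Step 1: decomposition.* Put $\ell_t=f_t/\kappa-1$. Then $\mathbb E\|\mathbb E[\ell_{t+k}\mid\mathcal F_{t-1}]\|^2=\chi_k^2$. By (C3),
$$
U_t=\sum_{k\ge0}\mathbb E[\ell_{t+k}\mid\mathcal F_{t-1}]\qquad\text{and}\qquad M_t=U_{t+1}-\mathbb E[U_{t+1}\mid\mathcal F_{t-1}]
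$$
are stationary, square integrable sequences in $\mathbb H$. They satisfy $\langle U_t,1\rangle=0$ and $\ell_t=M_t+U_t-U_{t+1}$. Since $\mathbb S_t\cup\{X_t\}=\mathbb S_{t+1}\cup\{Y_{t+1}\}$, telescoping gives
$$
F(\mathbb X_n)-\mathbb EF(\mathbb Y_n)=\sum_{t=1}^n\big(\psi_t(X_t)-\langle\psi_t,1\rangle\big)=\sum_{t=1}^n(a_t+\gamma_t)+R_n'+R_n'',\tag{4.8}
$$
where
$$
a_t=\phi_t(X_t)-\langle\phi_t,1+\ell_t\rangle,\qquad\gamma_t=g(X_t)-\langle g,1+\ell_t\rangle+\langle g,M_t\rangle,
$$
$$
R_n'=\sum_{t=1}^n\langle\psi_t,U_t-U_{t+1}\rangle,\qquad R_n''=\sum_{t=1}^n\langle\phi_t,M_t\rangle .
$$
Both $a_t$ and $\gamma_t$ are martingale differences, and $(\gamma_t)$ is stationary and ergodic. We have $g(X_t)-\mathbb Eg(X_0)=\gamma_t+\langle g,U_t-U_{t+1}\rangle$ and $|\operatorname{Cov}(g(X_0),g(X_{k+1}))|\le\|g\|^2\chi_k$. Comparing the variances of the partial sums gives
$$
\mathbb E\gamma_0^2=\sum_{t\in\mathbb Z}\operatorname{Cov}(g(X_0),g(X_t)).\tag{4.9}
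$$

*Step 2: $\mathbb E|R_n'|=o(\sqrt n)$.* Summation by parts turns $R'_n$ into $\sum_{t<n}\langle\psi_{t+1}-\psi_t,U_{t+1}\rangle$ plus two terms that are bounded in $L^1$. Fix $t<n$ and write $U=U_{t+1}$. Since $\langle U,1\rangle=0$,
$$
\langle\psi_{t+1},U\rangle=\mathbb E_Y\big[U(Y_{t+1})F(\mathbb S_t\cup\{X_t\})\big],\qquad\langle\psi_t,U\rangle=\mathbb E_Y\big[U(Y_t)F(\mathbb S_t\cup\{Y_t\})\big].
$$
In the second formula we may replace $U(Y_t)$ by $U(Y_{t+1})$, by symmetry. Thus
$$
\langle\psi_{t+1}-\psi_t,U\rangle=\mathbb E_Y\big[U(Y_{t+1})\big(\Delta_t(X_t)-\Delta_t(Y_t)\big)\big].
$$
Let $Z$ be $X_t$ or $Y_t$. We split $\Delta_t(Z)$ into $\Delta_t^L(Z)$ and a remainder.

The remainder is symmetric in $Y_{t+1},\dots,Y_n$. We may therefore replace $U(Y_{t+1})$ by the average of $U(Y_{t+1}),\dots,U(Y_n)$, which is centred and has variance $\|U\|^2/(n-t)$ under $\mathbb E_Y$. This gives
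$$
\big|\mathbb E_Y\big[U(Y_{t+1})(\Delta_t(Z)-\Delta_t^L(Z))\big]\big|\le\frac{\|U\|}{\sqrt{n-t}}\Big(\mathbb E_Y\big(\Delta_t(Z)-\Delta_t^L(Z)\big)^2\Big)^{1/2}.
$$

For the local part, let $\tilde\Delta$ and $\tilde\Theta$ be $\Delta_t^L(Z)$ and $\Theta(Z)$ computed without the point $Y_{t+1}$. Then $\mathbb E_Y[U(Y_{t+1})\tilde\Delta]=0$ and $|\Delta_t^L(Z)-\tilde\Delta|\le C\tilde\Theta\,\mathbf 1\{Y_{t+1}\in B_L^n(Z)\}$. Integrate over $Y_{t+1}$ first, and use the Cauchy–Schwarz inequality and $\mu(B^n_L(x))\le f^*|B_L|/n$. We get
$$
\big|\mathbb E_Y\big[U(Y_{t+1})\Delta_t^L(Z)\big]\big|\le C_L\,n^{-1/2}\,\omega_n(U)\,\mathbb E_Y\Theta(Z),\qquad\omega_n(U)=\sup_x\|U\mathbf 1_{B_L^n(x)}\|.
$$
For each fixed element $U$ of $\mathbb H$, we have $\omega_n(U)\le\|U\|$ and $\omega_n(U)\to0$. Hence $\mathbb E\,\omega_n(U_0)^2\to0$.

Put $\varepsilon_{n,t,L}^2=\max_Z\mathbb E(\Delta_t(Z)-\Delta_t^L(Z))^2$, which is bounded by (4.6). Taking expectations and summing over $t$ yields, for fixed $L$,
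$$
n^{-1/2}\,\mathbb E|R_n'|\le o(1)+C\int_0^1(1-\theta)^{-1/2}\,\varepsilon_{n,\lceil\theta n\rceil,L}\,d\theta,
$$
with $C$ independent of $L$. Let $n\to\infty$ and then $L\to\infty$. The right-hand side tends to 0 by Lemma 4.7(i), the reverse Fatou lemma and dominated convergence.

*Step 3: $\mathbb E|R_n''|=o(\sqrt n)$.* The summands of $R''_n$ are martingale differences. Let $\Pi:\mathbb H\to\mathbb H$ be measurable with finite range. By Davis's inequality,
$$
\mathbb E|R_n''|\le C\,\mathbb E\Big(\sum_t\langle\phi_t,M_t\rangle^2\Big)^{1/2}\le C\Big(\sum_{e\in\Pi(\mathbb H)}\sum_t\mathbb E\langle\phi_t,e\rangle^2\Big)^{1/2}+C\big(n\,\mathbb E\Xi^2\;\mathbb E\|M_0-\Pi M_0\|^2\big)^{1/2}.
$$
The first term is $o(\sqrt n)$ by Lemma 4.7(ii). For suitable $\Pi$, the second is an arbitrarily small multiple of $\sqrt n$.

*Step 4: the martingale.* By (4.6) and stationarity, the variables $(a_t+\gamma_t)^2$ are uniformly integrable, so the Lindeberg condition holds. Their conditional means given $\mathcal F_{t-1}$ are
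$$
\langle\phi_t^2,1+\ell_t\rangle-\langle\phi_t,1+\ell_t\rangle^2+2\,\mathbb E[\phi_t(X_t)\gamma_t\mid\mathcal F_{t-1}]+\mathbb E[\gamma_t^2\mid\mathcal F_{t-1}].
$$
We determine the $L^1$-limit of the average over $t\le n$ of each term.

By Lemma 4.7(iii), the first average differs by $o(1)$ from $\tau^2+\int_0^1\langle\bar v_\theta,\ell_{\lceil\theta n\rceil}\rangle\,d\theta$. The integral tends to 0. To see this, approximate $\theta\mapsto\bar v_\theta$ by step functions in $L^1([0,1];\mathbb H)$ and apply the ergodic theorem, using $\mathbb E\ell_0=0$.

For the second term, $\langle\phi_t,1+\ell_t\rangle=\mathbb E[\phi_t(X_t)\mid\mathcal F_{t-1}]$ is bounded in $L^4$ and tends to 0 in $L^1$ by Lemma 4.7(iii). So the second average tends to 0.

For the third term, write $\gamma_t=\Gamma(X_t,X_{t-1},\dots)$ and fix a truncation level $K$. Then
$$
\mathbb E[\phi_t(X_t)[\gamma_t]_K\mid\mathcal F_{t-1}]=\langle\phi_t,e_t\rangle,\qquad e_t=[\Gamma(\cdot,X_{t-1},\dots)]_K\,(1+\ell_t),
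$$
and Lemma 4.7(iii) applies. The truncation error has $L^1$-norm at most $C(\mathbb E(\gamma_0-[\gamma_0]_K)^2)^{1/2}$, which vanishes as $K\to\infty$. So the third average tends to 0.

The fourth average tends to $\mathbb E\gamma_0^2$ by the ergodic theorem.

The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) now gives $n^{-1/2}\sum_t(a_t+\gamma_t)\Rightarrow\mathcal N(0,\tau^2+\mathbb E\gamma_0^2)$. Taking expectations in (4.8) and using Steps 2 and 3 shows that $\mathbb EF(\mathbb X_n)-\mathbb EF(\mathbb Y_n)=o(\sqrt n)$. Together with (4.8) and (4.9), this proves the convergence and $\sigma^2\ge\tau^2$.

*Step 5: positivity.* Let $r>0$, $q\le p-1$ and $\lambda>0$. Give the points of $\mathcal P(\lambda)$ independent uniform marks, and let $\mathcal P'$ consist of those with mark at most $\theta$. Martingale convergence shows that $v_\theta(\lambda)\uparrow\operatorname{Var}\mathfrak D(\lambda)$ as $\theta\uparrow1$. So it suffices to show that $\mathfrak D(\lambda)$ is not constant.

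If $B_{2s}$ contains no Poisson point, then $\mathfrak D(\lambda)=\mathbf 1\{q=0\}$. If $q=0$ and $B_{2s}$ contains exactly one point, which lies in $B_s$, then $\mathfrak D(\lambda)=0$.

For $q\ge1$, triangulate a large centred sphere in $\mathbb R^{q+1}\times\{0\}$ by simplices of diameter below $r/2$, and perturb the vertices slightly. The fundamental cycle is present at time $r$. It is not a boundary at time $s$: the affine image of the complex avoids $\{0\}\times\mathbb R^{p-q-1}$, and the cycle is nontrivial in the complement of this set. So $\beta\ge1$ on an open set of configurations.

Add the points of such a configuration one at a time. By translation invariance, we find a bounded set of configurations of positive Lebesgue measure on which $D_0\beta\ne0$. With positive probability, $\mathcal P(\lambda)$ restricted to a large ball is such a configuration and has no point in the surrounding annulus of width $3s$. On this event $\mathfrak D(\lambda)\ne0$. ∎

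## Appendix. Stabilization at all but countably many intensities

The proof below compares free and wired boundary conditions, as is customary for the random-cluster model (Grimmett, 2006). Monotonicity of rank increments is already used by Hiraoka et al. (2018).

**Proposition A.1.** *For all $q\in\mathbb N_0$ and $0\le r\le s$, the set $\mathcal E$ is at most countable.*

*Proof.* We work in the $\mathbb F_2$-vector space whose basis consists of the nonempty finite subsets of $\mathbb R^p$.

- For a $q$-simplex $\sigma$ with filtration time at most $r$, put $e_0(\sigma)=\sigma$ and $e_1(\sigma)=\partial\sigma$.
- For a $(q+1)$-simplex $\sigma$ with filtration time at most $s$, put $e_2(\sigma)=\partial\sigma$, and let $e_3(\sigma)$ be the sum of its facets with filtration time above $r$.

In all other cases put $e_i(\sigma)=0$. Let $E_i(\mathbb X)=\operatorname{span}\{e_i(\sigma):\sigma\subseteq\mathbb X\}$ and $\rho_i=\dim E_i$. The cycles at time $r$ form a space of dimension $\rho_0-\rho_1$. Those that are boundaries at time $s$ form a space of dimension $\rho_2-\rho_3$. Hence
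$$
\beta=\rho_0-\rho_1-\rho_2+\rho_3 .
$$

Fix $i$ and drop it from the notation. For a ball $B$, let $\pi_B$ be the linear map that deletes the basis elements not contained in $B$. Put
$$
\rho_B^+(\mathbb X)=\rho(\mathbb X\cap B),\qquad\rho_B^-(\mathbb X)=\dim\pi_BE(\mathbb X).
$$
Both depend only on the points within distance $2s$ of $B$. Their add-one costs are nonnegative and obey the bound (4.1).

Suppose that $B(x,2s)\subseteq B$, and consider the span of the vectors $e(\sigma)$ with $x\in\sigma\subseteq\mathbb X\cup\{x\}$. The costs $D_x\rho_B^+$, $D_x\rho$ and $D_x\rho_B^-$ are the dimensions of its images modulo the three spaces
$$
E(\mathbb X\cap B)\subseteq E(\mathbb X)\subseteq E(\mathbb X)+\ker\pi_B .
$$
Therefore
$$
D_x\rho_B^-\le D_x\rho\le D_x\rho_B^+.\tag{A.1}
$$
As $B$ grows, the left side increases and the right side decreases. In particular, $\mathfrak D(\lambda)$ exists. Neither side increases when points are added outside $B(x,2s)$.

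Let $a_L^\pm(\lambda)=\mathbb ED_0\rho^\pm_{B_L}(\mathcal P(\lambda))$ and $a^\pm=\lim_La_L^\pm$. The perturbation formula for Poisson processes (Last and Penrose, 2017, Chapter 19) gives
$$
\mathbb E\rho^\pm_{B_L}(\mathcal P(\lambda))=\int_0^\lambda\int_{B_{L+2s}}\mathbb ED_x\rho^\pm_{B_L}(\mathcal P(z))\,dx\,dz .
$$
If $L'\ge2s$ and $x\in B_{L-L'}$, the integrand lies between $a_{L'}^\pm(z)$ and $a^\pm(z)$. Hence $|B_L|^{-1}\mathbb E\rho^\pm_{B_L}(\mathcal P(\lambda))\to\int_0^\lambda a^\pm(z)\,dz$.

The two ranks $\rho_{B_L}^\pm$ differ by at most the number of $q$- and $(q+1)$-simplices at time $s$ with vertices both inside and outside $B_L$. This number has mean $O(L^{p-1})$. So $a^+=a^-$ almost everywhere.

Now raise the intensity from $\lambda$ to $\lambda'$ by adding independent points. The costs at the origin can increase only if a new point falls in $B_{2s}$. Thus $a^\pm(\lambda')\le a^\pm(\lambda)+C(\lambda'-\lambda)$ on bounded intervals, and $a^\pm$ have only countably many discontinuities. It follows that $a^+=a^-$ outside a countable set, simultaneously for $i=0,\dots,3$.

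At such a $\lambda$, the two integer bounds in (A.1), with $x=0$ and $B=B_L$, differ with probability at most $a_L^+(\lambda)-a_L^-(\lambda)$, which tends to 0. Both bounds are determined by $\mathcal P(\lambda)\cap B_{L+2s}$. If they agree for every $i$, then $\mathcal P(\lambda)$ is $(L+2s)$-stable. Hence $\lambda\notin\mathcal E$. ∎
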